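# The Zero-Error Capacity of Rank Modulation under Limited-Magnitude Charge Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much information the rank-modulation scheme can store when every cell may suffer a bounded change of charge. The charge levels are arbitrary, and the error bounds may be asymmetric and level dependent, subject to a monotonicity condition. For $n$ levels, at most $h$ of which are pairwise non-confusable, we construct codes within a factor $\exp(9\sqrt{nh\ln(en/h)})$ of the ball-packing bound. They are decodable in linear time. This gives the zero-error capacity whenever $h=o(n)$.

Such errors are usually handled by codes in the $\ell_\infty$-metric. We show that this reduction loses a factor of two in the error magnitude, which costs one bit per cell at high rates. For equally spaced levels we also find the second-order term up to a logarithmic factor. Finally, we prove that Lovász's bound for $\ell_\infty$-codes equals the code-anticode bound whenever the distance divides the length.

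## I. Introduction

A flash cell stores data as an amount of electric charge, which is hard to set precisely and which drifts over time. The rank-modulation scheme [6] therefore uses only the relative order of the charges in a group of $n$ cells. Noise may still change this order, so error-correcting codes are needed.

Tamo and Schwartz [13] considered *spike errors*: the programmed charges are at least $\ell$ apart, and each may change by at most $L$. With $w=\lceil 2L/\ell\rceil$, no rank then changes by more than $w-1$. A permutation code of $\ell_\infty$-distance $2w-1$ thus corrects all such errors. Codes in this metric, called *limited-magnitude rank-modulation (LMRM) codes*, were also studied in [2], [8], [14].

Let $P(n,d)$ be the largest size of an LMRM code of length $n$ and distance $d$. The code-anticode bound of [13] gives
$$P(kd,d)\le \frac{(kd)!}{(d!)^k}.\tag{1}$$
Equality holds for $d=2$ [10], [2]. Recently Baker, Bereg, Miller, and Sudborough [1] proved equality for $k=2$, and conjectured it in general.

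In this work we return to the spike errors themselves. Our main contribution (Theorem 10) is that the ball-packing bound for these errors is asymptotically attained by explicit codes, for arbitrary levels and monotone error bounds. It has two consequences for $w\to\infty$. First, a reader that only compares cells achieves the same rate as one that measures charges exactly. Second, the reduction to the $\ell_\infty$-metric is wasteful. For example, at $n=2w$ it allows $3$ codewords, while the true optimum is $4^{w}\exp(-w^{1/3+o(1)})$.

Several ingredients are known. Our capacity formula is a graph entropy [9]. The proof of Theorem 9 is the argument of Kahn and Kim [7], which builds on [5], [12]. Their estimates determine the size of our balls up to a factor $e^{n}$, which is too coarse to determine a rate. Approximating partial orders by weak orders appears in [3]. Our codes extend the direct-product codes of [8], [13].

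Section II defines the channel. Section III gives the constructions and their decoder. Section IV contains the general, anticode, and asymptotic bounds. Section V lists what remains open.

## II. Definitions and Notations

We write $[p,q]=\{p,\dots,q\}$ and $[n]=[1,n]$. The set of permutations of $F$ is $S_F$, and $S_n=S_{[n]}$. Storing $f\in S_n$ means programming cell $i$ to the $f(i)$-th lowest of $n$ charge levels.

A *channel* consists of non-empty intervals $(\alpha_p,\beta_p)$, $p\in[n]$, with $\alpha_1\le\dots\le\alpha_n$ and $\beta_1\le\dots\le\beta_n$. At read time, a cell programmed to level $p$ may hold any charge in $(\alpha_p,\beta_p)$. These charges are assumed distinct, and the reader learns only their ranking.

We write $p\prec q$ if $\beta_p\le\alpha_q$. This is a partial order, and
$$p'\le p\prec q\le q'\quad\Longrightarrow\quad p'\prec q'.\tag{2}$$
Its *height* $h$ is the largest size of a chain.

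**Lemma 1.** *When $f$ is stored, the set of possible rankings is the ball*
$$B(f)=\{g\in S_n \mid f(i)\prec f(j)\Rightarrow g(i)<g(j)\}.$$

*Proof:* Clearly every possible ranking lies in $B(f)$. Given $g\in B(f)$, let $c_i=\max\{\alpha_{f(j)}\mid g(j)\le g(i)\}$. Then $\alpha_{f(i)}\le c_i<\beta_{f(i)}$. For small $\varepsilon>0$, the charges $c_i+\varepsilon g(i)$ are admissible and have ranking $g$. ∎

All balls have the same size $|B|$, the number of linear extensions of $\prec$.

**Definition 2.** A *spike-correcting code* is a subset of $S_n$ whose members have pairwise disjoint balls. The largest size of such a code is denoted by $A$.

For comparison, let $A^*$ be the largest size of a code that is decodable from the exact charges. In such a code, every two codewords assign disjoint intervals to some cell. Since the charges determine the ranking, $A\le A^*$.

A *window* is an interval $[p,q]$ with $p\le q$ and $p\not\prec q$. By (2), a window contains at most one element of any chain.

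**Definition 3.** A *weighting* is a vector of positive reals $a_1,\dots,a_n$ whose sum over each window is at most $1$. The *entropy* of the channel is
$$E=\max_a\sum_{p=1}^n\ln(na_p),$$
where the maximum is over all weightings.

Thus $E$ is the value of a convex program with $n$ variables.

The *uniform channel* has $(\alpha_p,\beta_p)=(p\ell-L,\,p\ell+L)$. Here $p\prec q$ iff $q-p\ge w$, where $w=\lceil 2L/\ell\rceil$, and we assume $w\le n$. It is the worst case of the model in [13], since larger gaps only shrink the balls. For this channel we write $A(n,w)$ and $E(n,w)$. We have $h=\lceil n/w\rceil$ and $A^*=P(n,w)$, so
$$P(n,2w-1)\le A(n,w)\le P(n,w).\tag{3}$$

We use the convention $0^0=1$ and the estimates
$$e\,(r/e)^r\le r!\le e\sqrt r\,(r/e)^r\qquad(r\ge1).\tag{4}$$

## III. Code Constructions

We give one general construction, followed by two choices of its parameters. A *ladder* is a sequence of subsets of $[n]$, called *rungs*, such that $p\prec q$ whenever $p$ lies in an earlier rung than $q$. Empty rungs are allowed.

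**Construction 1.** Partition $[n]$ into ladders, and let $N_c$ be the number of levels in ladder $c$. Partition the cells into fixed groups $G_c$ with $|G_c|=N_c$. The code consists of all $f\in S_n$ that map each $G_c$ onto the levels of ladder $c$, and that are increasing on the preimage of each rung.

**Theorem 4.** *The code of Construction 1 is spike-correcting and has size*
$$M=\frac{\prod_cN_c!}{\prod_R|R|!},$$
*where $R$ runs over all rungs. The stored permutation can be recovered in $O(n)$ operations.*

*Proof:* A codeword is specified by distributing the cells of each group among the rungs of its ladder. This gives the size.

Within a group, a cell of an earlier rung is always read below a cell of a later rung. The decoder scans the cells from the lowest received rank upward, keeping one counter per group. The $t$-th cell it meets in $G_c$ must belong to the rung containing the $t$-th lowest level of ladder $c$. A second scan, in order of cell number, assigns the levels within each rung. ∎

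To encode, we write the message in a mixed radix, with one digit per ladder, and apply enumerative coding [4] to each digit.

In the uniform channel, singleton rungs arranged by residue modulo $w$ give the distance-$w$ code of [13, Construction 1]. That code therefore tolerates about twice the charge error its distance suggests. Larger rungs give larger codes.

**Example 5.** Let $n=16$ and $w=7$. Take the four ladders $(\{2c-1,2c\},\{2c+7,2c+8\})$, $c\in[4]$. They give $6^4=1296$ codewords. An LMRM code of distance $2w-1=13$ has at most $51$ codewords, by the bounds of [13]. □

For a general channel, we cut the levels into rungs of about equal weight.

**Construction 2.** Let $a$ be a weighting attaining $E$, and let $m\ge1$ be an integer. Put $W_p=\sum_{q<p}a_q$ and
$$R_j=\{p\in[n]\mid\lfloor mW_p\rfloor=j\}.$$
Apply Construction 1 to the $m+1$ ladders $(R_c,R_{c+m+1},R_{c+2(m+1)},\dots)$, $0\le c\le m$.

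**Theorem 6.** *Let $u=n/h$ and $m=\lceil\sqrt{u/\ln(eu)}\rceil$. Construction 2 gives a spike-correcting code with*
$$\ln M\ge E-9\sqrt{nh\ln(en/h)}.$$

*Proof:* Let $p\in R_j$ and $q\in R_{j'}$ with $j'\ge j+m+1$. Then $W_q-W_p>1$, so $[p,q]$ is not a window, and $p\prec q$. Hence the sequences are ladders.

Let $p_1=1$, and let $p_{i+1}$ be the least $q$ with $p_i\prec q$, as long as one exists. These elements form a chain, and they are the first elements of windows that partition $[n]$. So $\sum_pa_p\le h$, and only $R_0,\dots,R_{mh-1}$ can be non-empty.

Consider a rung $R$ of size $r\ge1$. Its last element has weight at most $1$, and its other elements have total weight below $1/m$. By the AM-GM inequality,
$$\prod_{p\in R}(ma_p)\le m\,(r-1)^{-(r-1)}.$$
Applying (4) to $(r-1)!$, with the case $r=1$ being immediate, we get
$$r!\prod_{p\in R}(ma_p)\le e^2m\,r^{3/2}e^{-r}.$$

We multiply over all non-empty rungs. Since $\prod_{j<mh}(1+|R_j|)\le(1+u/m)^{mh}$, this gives
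$$\prod_R|R|!\cdot\prod_{p=1}^n(ma_p)\le e^{-n}\left(e^2(m+u)^{3/2}\right)^{mh}.$$
By (4) and the convexity of $x\ln x$, we also have $\prod_cN_c!\ge\left(\frac{n}{e(m+1)}\right)^n$. Therefore
$$\ln M\ge E-\frac nm-mh\ln\left(e^2(m+u)^{3/2}\right).$$

As $u\ge\ln(eu)\ge 1$, we have $m\le2\sqrt{u/\ln(eu)}\le2u$. The last logarithm is then at most $4\ln(eu)$. The two losses are at most $n\sqrt{\ln(eu)/u}$ and $8n\sqrt{\ln(eu)/u}$, as claimed. ∎

When $h$ is small, it is better to let the rung sizes vary smoothly.

**Construction 3.** Consider the uniform channel with $n=kw$, and let $T\ge k$ be an integer. For $j\in\mathbb Z$ put $t_j=\max\{0,T-|j|\}$, and let $\theta=w/\sum_jt_j^2$. Round each $\theta t_j^2$ up or down to an integer $s_j$, so that $\sum_js_j=w$.

For $b\in[k]$, cut the *block* $[(b-1)w+1,bw]$ into consecutive pieces of sizes $s_j$, in increasing order of $j$. Apply Construction 1, taking piece $c+b$ of block $b$ as the $b$-th rung of ladder $c\in\mathbb Z$.

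**Theorem 7.** *Construction 3 gives a spike-correcting code with*
$$\ln M\ge n\ln k-\frac{192k^3w}{T^2}-kT(26+\ln w).$$

*Proof:* A later rung is a later piece of a later block, so its levels exceed those of an earlier rung by more than $w$. Hence we have ladders. At most $3T$ ladders and at most $2kT$ rungs are non-empty. By (4),
$$\ln M\ge n\ln k-\sum_cK_c-kT(2+\ln w),\qquad K_c=\sum_{b=1}^ks_{c+b}\ln\frac{ks_{c+b}}{N_c},$$
where $c$ runs over the non-empty ladders.

For every $z>0$,
$$K_c\le\sum_{b=1}^k\left(s_{c+b}\ln\frac{s_{c+b}}z-s_{c+b}+z\right)\le\sum_{b=1}^k\frac{(z-s_{c+b})^2}{z}.$$
The first inequality holds because the middle expression is minimized at $z=N_c/k$. The second follows from $\ln x\le x-1$.

Take $z=\theta(t_c+k)^2+1$. Since $|t_{c+b}-t_c|\le k$,
$$0\le z-s_{c+b}\le4\theta k(t_c+k)+2,$$
and so $K_c\le k(32\theta k^2+8)$. Finally, $\sum_jt_j^2=(2T^3+T)/3$ gives $\theta\le2w/T^3$. Summing over $c$ completes the proof. ∎

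## IV. Bounds

### A. General Bounds

We express the ball-packing bound through the order polytope [12],
$$\mathcal O=\{x\in[0,1]^n\mid p\prec q\Rightarrow x_p\le x_q\}.$$

**Theorem 8.** *For every channel, $A\le n!/|B|=1/\operatorname{vol}(\mathcal O)$.*

*Proof:* The inequality holds because the balls are disjoint. Up to a null set, $\mathcal O$ is a disjoint union of simplices of volume $1/n!$, one for each linear extension of $\prec$. ∎

**Theorem 9.** *For every channel, $n!/|B|\le e^E$ and $A^*\le e^E$.*

*Proof:* Let $a$ attain $E$, and let $K$ be a chain with indicator vector $\mathbf 1_K$. For $0\le t<1$, the vector $(1-t)a+t\mathbf 1_K$ is a weighting. The derivative of the objective at $t=0$ is therefore non-positive, that is, $\sum_{p\in K}1/a_p\le n$. So the numbers $b_p=1/(na_p)$ sum to at most $1$ over every chain.

Let $\lambda_p$ be the largest such sum over chains with top element $p$. Put $J_p=(\lambda_p-b_p,\lambda_p)\subseteq[0,1]$. If $p\prec q$, then $\lambda_p\le\lambda_q-b_q$, so $J_p$ lies entirely below $J_q$. Hence $\mathcal O$ contains the box $\prod_pJ_p$, whose volume is $e^{-E}$. This proves the first claim.

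For a code decodable from exact charges, the boxes $\prod_iJ_{f(i)}$ of its codewords are disjoint subsets of $[0,1]^n$. This proves the second claim. ∎

Theorems 6, 8, and 9 together give our main result.

**Theorem 10.** *For every channel with $n$ levels, height $h$, and entropy $E$,*
$$E-9\sqrt{nh\ln(en/h)}\le\ln A\le\ln\frac{n!}{|B|}\le E.$$
*In particular, if $h=o(n)$, then each of $\ln A$, $\ln A^*$, and $\ln(n!/|B|)$ equals $E+o(n)$.*

For the uniform channel, the entropy has a closed form.

**Lemma 11.** *If $n=kw+r$ with $0\le r<w$, then*
$$E(n,w)=r(k+1)\ln(k+1)+(w-r)k\ln k.$$

*Proof:* Let $n_p\in\{k,k+1\}$ be the number of elements of $[n]$ congruent to $p$ modulo $w$. The claimed value is $\sum_p\ln n_p$. It is attained by $a_p=n_p/n$, which is a weighting because the elements of a window have distinct residues.

For the converse, write $p=(j-1)w+i$ with $i\in[w]$, and put $J_p=((j-1)/n_p,\,j/n_p)$. Let $p'=(j'-1)w+i'\ge p+w$, with $i'\in[w]$. If $i'\ge i$, then $j'\ge j+1$ and $n_{p'}\le n_p$. Otherwise, $j'\ge j+2$ and $n_{p'}\le n_p+1$. Since $j\le n_p$, in both cases $J_{p'}$ lies above $J_p$.

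Thus, for each $x$, the set $\{p\mid x\in J_p\}$ is contained in a window. Integrating over $x\in[0,1]$ gives $\sum_pa_p/n_p\le1$ for every weighting $a$. The AM-GM inequality now gives $\prod_p(na_p)\le\prod_pn_p$. ∎

We next show that the error term of Theorem 10 is best possible, apart from the logarithm. Instead of one box in $\mathcal O$, we use a family of boxes whose endpoints vary independently. Define
$$\mu(k,w)=\min\left\{w^{1/2},\,(k^2w)^{1/3}\right\}.$$

**Theorem 12.** *There is an absolute constant $w_0$ such that, for the uniform channel with $n=kw$, $k\ge2$, and $w\ge w_0$,*
$$\ln\frac{n!}{|B|}\le n\ln k-\frac{k\,\mu(k,w)}{320}.$$

*Proof:* Let $m=\lfloor\mu/40\rfloor$. For large $w$ we have $m\ge\mu/80$ and $7200m/w\le1/8$. Cut each of the $k$ blocks into consecutive pieces of the same sizes $s_1,\dots,s_m$, each at least $w/(2m)$. Denote piece $c$ of block $b$ by $Q_{b,c}$. Put
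$$\gamma=\frac{60m^2}{w}\le\frac12,\qquad\gamma_b=\gamma\,\frac{\min\{b,k-b\}}{k}.$$
For $b\in[k-1]$ and $c\in[m]$, let
$$I_{b,c}=\left(b+\gamma_b\frac{c-1}m,\ b+\gamma_b\frac cm\right).$$
These intervals are disjoint, and they increase with the lexicographic order of $(b,c)$.

For $x\in[0,k]^n$, define $\psi_{b,c}=\max_{p\in Q_{b,c}}x_p$ for $b\in[k-1]$, and set $\psi_{0,c}=0$ and $\psi_{k,c}=k$. Let $X$ consist of those $x$ for which

- $\psi_{b,c}\in I_{b,c}$ for all $b\in[k-1]$ and $c\in[m]$, and
- $x_p>\psi_{b-1,c}$ for all $b\in[k]$, $c\in[m]$, and $p\in Q_{b,c}$.

Suppose $p\in Q_{b,c}$, $p'\in Q_{b',c'}$, and $p'-w\ge p$. Then $(b'-1,c')\ge(b,c)$ lexicographically. So every $x\in X$ satisfies $x_{p'}>\psi_{b'-1,c'}\ge\psi_{b,c}\ge x_p$. Hence $X\subseteq k\mathcal O$.

Write $\psi_{b,c}-\psi_{b-1,c}=1+\varepsilon_{b,c}$. Choosing the coordinate that attains each maximum, and integrating over the other coordinates, we obtain
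$$\operatorname{vol}(X)=\int_{\prod I_{b,c}}\ \prod_{c=1}^m\prod_{b=1}^{k}(1+\varepsilon_{b,c})^{s_c}\cdot\prod_{c=1}^m\prod_{b=1}^{k-1}\frac{s_c}{1+\varepsilon_{b,c}}\ d\psi.$$
Throughout this domain,
$$\sum_{b=1}^k\varepsilon_{b,c}=0,\qquad|\varepsilon_{b,c}|\le\min\left\{\frac14,\ \frac\gamma k+\frac\gamma m\right\}.$$

Using $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2$, the logarithm of the first double product is at least
$$-2kw\gamma^2\left(\frac1{k^2}+\frac1{m^2}\right)=-7200\,km\left(\frac{m^3}{k^2w}+\frac mw\right)\ge-\frac{km}4.$$

The integral of the second double product is at least
$$\prod_{c=1}^m\prod_{b=1}^{k-1}\frac{4s_c\gamma_b}{5m}\ge\left(\prod_{b=1}^{k-1}\frac{24\,b(k-b)}{k^2}\right)^m\ge\left(\frac{24}{e^2}\right)^{(k-1)m}\ge e^{km/2},$$
where we used $k!/k^k\ge e^{1-k}$. Thus $k^n\operatorname{vol}(\mathcal O)\ge e^{km/4}$, and Theorem 8 gives the claim. ∎

### B. Codes and Anticodes

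By (3), the code-anticode bound (1) also applies to spike-correcting codes. Its logarithm is $n\ln k-O(k\ln w)$, so Theorem 12 improves on it substantially.

One may ask for a similar improvement for LMRM codes, which would refute the conjecture of [1]. We show that Lovász's method [11] gives no improvement at all.

Call $\varphi:S_n\to\mathbb R$ *$d$-admissible* if there are unit vectors $v_f$, $f\in S_n$, with $\langle v_f,v_g\rangle=\varphi(fg^{-1})$, such that $v_f\perp v_g$ whenever $\max_i|f(i)-g(i)|\ge d$. Bessel's inequality, applied to $\sum_fv_f$, gives
$$P(n,d)\sum_\sigma\varphi(\sigma)\le n!.$$
The best such bound is Lovász's bound. When $n=kd$, the indicator function of the subgroup preserving $k$ consecutive blocks of size $d$ is admissible, and it gives (1).

**Theorem 13.** *If $n=kd$, every $d$-admissible $\varphi$ satisfies $\sum_\sigma\varphi(\sigma)\le(d!)^k$. Hence Lovász's bound equals $(kd)!/(d!)^k$.*

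*Proof:* For $F\subseteq[n]$, regard $S_F$ as a subgroup of $S_n$, and let $Z(F)=\sum_{\sigma\in S_F}\varphi(\sigma)\ge0$. Suppose $|F|=N$ and $F$ contains a full residue class $R$ modulo $d$, so that $|R|=k$. We claim that
$$Z(F)\le(N/k)^k\,Z(F\setminus R).\tag{5}$$
Removing the residue classes one at a time, with $N/k=d,d-1,\dots,1$, then proves the theorem.

We may assume $Z(F)>0$. Let $e_i$, $i\in F$, be an orthonormal basis of $\mathbb R^F$. For $U=\{p_1<\dots<p_j\}\subseteq R$, define
$$y_U=\sum_{f\in S_F}\left(e_{f^{-1}(p_1)}\wedge\dots\wedge e_{f^{-1}(p_j)}\right)\otimes v_f.$$

A pair $(f,g)$ contributes to $\langle y_U,y_{U'}\rangle$ only if $fg^{-1}$ maps $U'$ onto $U$ and moves every element by less than $d$. Distinct elements of $R$ differ by at least $d$, so $fg^{-1}$ must fix $U'$ pointwise. Hence the $y_U$ are pairwise orthogonal, and
$$z_U:=\|y_U\|^2=N!\,Z(F\setminus U).$$

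Let $\partial$ be contraction with $\sum_ie_i$, acting on the first tensor factor. Since $\partial\partial^*+\partial^*\partial=N\cdot\mathrm{id}$, we have $\|\partial\|^2\le N$. Moreover,
$$\partial y_U=\sum_{t=1}^j(-1)^{t-1}y_{U\setminus\{p_t\}}.$$
It follows that $\sum_{p\in U}z_{U\setminus\{p\}}\le Nz_U$, so by induction all $z_U$ are positive.

On the span of $\{y_U : |U|=j\}$, the map $\partial$ is the boundary map of a simplex with $k$ vertices, and has rank $\binom{k-1}{j-1}$. Its squared Hilbert–Schmidt norm is at most $N$ times its rank. That is,
$$\sum_{|U|=j}\ \sum_{p\in U}\frac{z_{U\setminus\{p\}}}{z_U}\le N\binom{k-1}{j-1}.$$

The sum has $k\binom{k-1}{j-1}$ terms. Let $\Gamma_j$ be the geometric mean of the $z_U$ with $|U|=j$. The AM-GM inequality gives $\Gamma_{j-1}/\Gamma_j\le N/k$. Multiplying over $j\in[k]$ yields (5). ∎

### C. Asymptotic Bounds

As in [13], the *rate* of a code of size $M$ is $(\log_2M)/n$. For $0<\delta\le1$ and $k=\lfloor1/\delta\rfloor$, define
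$$C(\delta)=(1-k\delta)(k+1)\log_2(k+1)+\big((k+1)\delta-1\big)\,k\log_2k.$$
For $\delta>1$, set $C(\delta)=0$.

**Theorem 14.** *Consider the uniform channel as $n\to\infty$.*

1. *If $w/n\to\delta\in(0,1]$, the optimal rate of spike-correcting codes tends to $C(\delta)$. LMRM codes of distance $2w-1$ have rate at most $C(2\delta)+o(1)$.*
2. *If $w\to\infty$ and $n/w\to\infty$, the optimal rate is $\log_2(n/w)+o(1)$. LMRM codes of distance $2w-1$ have rate at most $\log_2(n/w)-1+o(1)$.*

*Proof:* In both cases $h=\lceil n/w\rceil=o(n)$, so Theorem 10 gives $\ln A(n,w)=E(n,w)+o(n)$. If $2w-1\le n$, Theorem 9 gives $\ln P(n,2w-1)\le E(n,2w-1)$. Otherwise $P(n,2w-1)=1$. Both parts now follow from Lemma 11 and the continuity of $C$. ∎

The following table compares the two rates, in bits per cell.

| $\delta$ | $1/8$ | $1/4$ | $1/3$ | $1/2$ | $3/4$ |
|---|---|---|---|---|---|
| Capacity $C(\delta)$ | 3 | 2 | 1.585 | 1 | 0.5 |
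| Upper bound for distance $2w-1$ | 2 | 1 | 0.667 | 0 | 0 |

Finally, we give the second-order term. Its behavior changes at $k=w^{1/4}$.

**Theorem 15.** *There are absolute constants $c_1,c_2>0$ and $w_0$ such that, for all $k\ge2$ and $w\ge w_0$,*
$$c_1\,k\,\mu(k,w)\ \le\ kw\ln k-\ln A(kw,w)\ \le\ c_2\,k\,\mu(k,w)\,(\ln w)^{2/3}.$$

*Proof:* The left inequality follows from Theorems 8 and 12.

If $k\ge w^{1/4}$, then $\mu=w^{1/2}$. The right inequality is then Theorem 6 with $h=k$ and $E=kw\ln k$.

If $k<w^{1/4}$, then $\mu=(k^2w)^{1/3}$. We apply Theorem 7 with $T=\lceil(k^2w/\ln w)^{1/3}\rceil$, which is at least $k$ for large $w$. Both losses in that theorem are then $O(k\mu(\ln w)^{2/3})$. ∎

## V. Conclusion

We have determined the zero-error capacity of rank modulation under bounded charge errors, for every channel of height $o(n)$. It equals the ball-packing rate, and it is achieved by product codes with a linear-time decoder. Measuring the charges exactly does not increase it, while requiring $\ell_\infty$-distance $2w-1$ strictly reduces the achievable rate.

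Three questions are not settled here. For bounded $w$, our bounds differ by a factor exponential in $n$. The two sides of Theorem 15 differ by a power of $\ln w$. The conjecture of [1] that (1) is always an equality also remains open: Theorem 13 proves only its semidefinite relaxation.
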